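\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theononum}{Theorem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Lie}{\mathbb{L}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Free Lie algebras and subspace arrangements]{Free Lie algebras in the homotopy of the complements of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ar$ be a central arrangement of complex subspaces of codimension at least $2$. We give a short proof that its complement is rationally hyperbolic exactly when the homotopy Lie algebra of the complement contains a free Lie algebra on two generators. Debongnie proved this for arrangements with a geometric lattice. Our argument needs no hypothesis on the lattice.
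\end{abstract}

\maketitle

\section{Introduction}
Let $\Ar$ be a finite set of linear subspaces of $\C^l$, each of codimension at least $2$. The complement $M(\Ar)$ of their union is simply connected, by general position, and has finite-dimensional rational cohomology. It is rationally elliptic if $\pi_\star(M(\Ar))\otimes\Q$ is finite-dimensional, and rationally hyperbolic otherwise.

When the intersection lattice of $\Ar$ is geometric, G.~Debongnie showed in~\cite{de08} that an elliptic complement is homotopy equivalent to a product of odd spheres, and in~\cite{de07} that the homotopy Lie algebra of a hyperbolic complement contains a free graded Lie algebra $\Lie(u,v)$. Results of the same kind for coordinate arrangements can be found in~\cite{bbcg} and~\cite{hst}. We give a simpler proof of the theorem of~\cite{de07}, which is valid whatever the lattice is.

\begin{theononum}
Let $\Ar$ be a central arrangement in $\C^l$ whose elements have codimension at least $2$. The space $M(\Ar)$ is rationally hyperbolic if and only if there is an injective morphism of graded Lie algebras $\Lie(u,v)\to\pi_\star(\Omega M(\Ar))\otimes\Q$.
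\end{theononum}

The proof in~\cite{de07} finds one of two algebras, called $A_4$ and $A_5$ there, as a retract of $H^\star(M(\Ar),\Q)$. It uses the formality of $M(\Ar)$ to pass to homotopy, and then studies the two algebras separately. We keep several of its ingredients: the algebras $A_4$ and $A_3$ (our $A$ and $B$), the projection onto $A_4$, and the idea of killing one generator of $A_3$, together with a cocycle that this creates.

Two observations replace the rest. First, in the rational model of $M(\Ar)$, a shortest relation between the classes of the subspaces can be written as a product of linear factors. The factorization is the identity familiar from Orlik--Solomon algebras (see~\cite[Chapter~3]{ot92}). It makes $A_5$ unnecessary and, since it holds on cochains, it also makes formality and lattice theory unnecessary. Second, once a generator of $B$ is killed, a model of a wedge of two spheres is a retract, by explicit formulas. This replaces the cohomology computations and the low-degree analysis of minimal models in~\cite{de07}.

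Section~\ref{sec:model} recalls the rational model and the standard facts that we use. The factorization is obtained in section~\ref{sec:general}. The theorem is proved in section~\ref{sec:main}, apart from one lemma on the algebra $B$, which is the subject of section~\ref{sec:technical}.

\section{Rational model of the complement}\label{sec:model}
Deleting a subspace that lies in another one does not change $M(\Ar)$, so we assume from now on that there are no inclusions between distinct elements of $\Ar$. For $\sigma\subseteq\Ar$, write $\vee\sigma$ for the intersection of its elements, with $\vee\emptyset=\C^l$.

Given any linear order on $\Ar$, let $D_\Ar$ be the rational vector space with basis the subsets $\sigma\subseteq\Ar$, graded by $\deg\sigma=2\codim\vee\sigma-|\sigma|$. For $\sigma=\{x_1<\dots<x_s\}$ and $\sigma'\subseteq\Ar$, put
\begin{align*}
d\sigma&=\sum_{j\,:\,\vee(\sigma\setminus\{x_j\})=\vee\sigma}(-1)^j(\sigma\setminus\{x_j\}),\\
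\sigma\cdot\sigma'&=\begin{cases}\pm(\sigma\cup\sigma')&\text{if }\codim\vee(\sigma\cup\sigma')=\codim\vee\sigma+\codim\vee\sigma',\\0&\text{otherwise,}\end{cases}
\end{align*}
where the sign is that of the shuffle of $\sigma$ and $\sigma'$. In particular, two subsets with a common element have product zero. By the work of Yuzvinsky~\cite{yu02} and Feichtner--Yuzvinsky~\cite[Section~2]{fy07}, $D_\Ar$ is a commutative differential graded algebra (cdga) and a rational model of $M(\Ar)$. Their result holds for every intersection lattice.

Let $E$ be a cdga whose cohomology is $1$-connected and of finite type, and let $L_E$ be the homotopy Lie algebra of its minimal Sullivan model. We use three standard facts from~\cite[\S\S12, 14, 21, 24]{fht}.
\begin{enumerate}
\item[(a)] $E\mapsto L_E$ is a contravariant functor. It sends quasi-isomorphisms to isomorphisms, and surjections between minimal Sullivan algebras to injections. If $E$ is a model of a simply connected space $X$, then $L_E\cong\pi_\star(\Omega X)\otimes\Q$.
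\item[(b)] If $W=(H^\star(S^p\vee S^q,\Q),0)$ with $p,q\geq2$, then $L_W=\Lie(u,v)$, with $u$ and $v$ of degrees $p-1$ and $q-1$.
\item[(c)] If $E\otimes\Lambda U$ is a relative Sullivan algebra and $E\to E'$ is a quasi-isomorphism, then so is the induced map $E\otimes\Lambda U\to E'\otimes\Lambda U$.
\end{enumerate}
The algebra $D_\Ar$ may have elements of negative degree. This does not affect (a), because the proof of the lifting lemma for Sullivan algebras puts no restriction on the degrees in the target.

\section{General situation}\label{sec:general}
Call a subset $\sigma\subseteq\Ar$ \emph{transverse} if $\codim\vee\sigma=\sum_{x\in\sigma}\codim x$, and \emph{closed} if no element of $\Ar\setminus\sigma$ contains $\vee\sigma$. Each singleton $\{x\}$ is a cocycle of odd degree $2\codim x-1\geq3$. Since codimension is subadditive, for $\sigma=\{x_1<\dots<x_s\}$ we have
\begin{equation}\label{eq:prod}
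\{x_1\}\cdots\{x_s\}=\begin{cases}\sigma&\text{if $\sigma$ is transverse,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:elliptic}
If $\Ar$ is transverse, then $M(\Ar)$ is homotopy equivalent to a product of odd spheres, and so is rationally elliptic.
\end{proposition}
\begin{proof}
The linear map $\C^l\to\prod_{x\in\Ar}\C^l/x$ has kernel $\vee\Ar$, so it is onto by a dimension count. Hence $M(\Ar)\cong(\vee\Ar)\times\prod_{x\in\Ar}\big((\C^l/x)\setminus\{0\}\big)$.
\end{proof}

Assume now that $\Ar$ is not transverse. Let $r$ be the least cardinality of a subset of $\Ar$ that fails to be both transverse and closed. The empty set and the singletons have both properties, so $r\geq2$.

\begin{lemma}\label{lem:factor}
For a suitable order on $\Ar$, there are an $r$-element subset $\sigma=\{x_1,\dots,x_r\}$ of $\Ar$ and homogeneous elements $f_1,\dots,f_r,\tau$ of $D_\Ar$ such that
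\begin{enumerate}
\item each $f_i$ is either $\{x_i\}$, or $\{x_i\}-\{x_0\}$ with $x_0\in\Ar\setminus\sigma$;
\item $d\tau=f_1\cdots f_r$, and $\tau^2=\tau f_i=0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If some $r$-element subset $\sigma$ is not transverse, take $f_i=\{x_i\}$ and $\tau=0$, and apply~\eqref{eq:prod}.

Otherwise, all $r$-element subsets are transverse, and one of them, $\sigma$, is not closed. Choose $x_0\in\Ar\setminus\sigma$ containing $\vee\sigma$ and put $\rho=\sigma\cup\{x_0\}$, so that $\vee\rho=\vee\sigma$. Number the elements of $\sigma$ so that the indices $i$ with $\vee(\rho\setminus\{x_i\})=\vee\rho$ are $0,\dots,k$, where $0\leq k\leq r$. Order $\Ar$ so that $x_0<\dots<x_r$, and write $e_i=\{x_i\}$.

For $1\leq i\leq k$, the transverse sets $\rho\setminus\{x_i\}$ and $\rho\setminus\{x_0\}$ have the same intersection. Hence $\codim x_i=\codim x_0$, and $e_i-e_0$ is homogeneous. Using~\eqref{eq:prod} and then $e_0^2=0$, we get
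\[
-d\rho=\sum_{i=0}^k(-1)^i\,e_0\cdots\widehat{e_i}\cdots e_r=(e_1-e_0)\cdots(e_k-e_0)\,e_{k+1}\cdots e_r .
\]
Let $f_1,\dots,f_r$ be the factors on the right, and let $\tau=-\rho$. Since $\rho$ contains $x_0,\dots,x_r$, we have $\rho^2=\rho e_i=0$ for $0\leq i\leq r$.
\end{proof}

\section{Main result}\label{sec:main}
We keep the assumption that $\Ar$ is not transverse, and the notation of lemma~\ref{lem:factor}. Take variables $z_i$ of odd degree $2\codim x_i-1$ and define two cdgas
\[
A=\Lambda(z_1,\dots,z_r)/(z_1\cdots z_r),\qquad B=\Lambda(z_1,\dots,z_r)\oplus\Q t,
\]
where $dz_i=0$, $dt=z_1\cdots z_r$ and $t^2=tz_i=0$. The projection $B\to A$ is a quasi-isomorphism, because its kernel has basis $t,dt$.

\begin{proposition}\label{prop:retract}
The projection $B\to A$ factors through $D_\Ar$. Consequently, $L_B$ embeds in $\pi_\star(\Omega M(\Ar))\otimes\Q$.
\end{proposition}
\begin{proof}
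By lemma~\ref{lem:factor}, the formulas $\phi(z_i)=f_i$ and $\phi(t)=\tau$ define a morphism of cdgas $\phi\colon B\to D_\Ar$.

Let $J\subset D_\Ar$ be spanned by all subsets of $\Ar$ other than the proper subsets of $\sigma$. It is an ideal, since a nonzero product of two subsets is their union, up to sign. By the choice of $r$, the proper subsets of $\sigma$ are closed and transverse. A closed subset never occurs as a term in the formula for $d$, so $d(D_\Ar)\subseteq J$. By transversality and~\eqref{eq:prod}, the assignment $z_i\mapsto\{x_i\}$ gives an isomorphism $A\cong D_\Ar/J$. Let $\psi\colon D_\Ar\to A$ be the resulting morphism of cdgas.

Part (1) of lemma~\ref{lem:factor} gives $\psi(f_i)=z_i$. Also $\psi(\tau)=0$, as $A$ vanishes in the degree of $t$. So $\psi\circ\phi$ is the projection. By (a), the composite $L_A\to L_{D_\Ar}\to L_B$ is an isomorphism, and therefore $L_B\cong L_A$ embeds in $L_{D_\Ar}\cong\pi_\star(\Omega M(\Ar))\otimes\Q$.
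\end{proof}

The next statement contains the theorem of the introduction.

\begin{theorem}\label{theo:main}
Let $\Ar$ be a central arrangement in $\C^l$, without inclusions, whose elements have codimension at least $2$. The following conditions are equivalent:
\begin{enumerate}
\item $M(\Ar)$ is rationally hyperbolic;
\item $\Ar$ is not transverse;
\item $\pi_\star(\Omega M(\Ar))\otimes\Q$ has a graded Lie subalgebra isomorphic to $\Lie(u,v)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:elliptic} shows that (1) implies (2). If (2) holds, lemma~\ref{lem:free} below and proposition~\ref{prop:retract} give injective morphisms
\[
\Lie(u,v)\to L_B\to\pi_\star(\Omega M(\Ar))\otimes\Q,
\]
whence (3). Finally, (3) implies (1) because $\Lie(u,v)$ is infinite-dimensional.
\end{proof}

\section{Technical result}\label{sec:technical}
It remains to find a free Lie algebra in $L_B$. The algebra $B$ is a model of a fat wedge of $r$ odd spheres, a space whose homotopy groups were described by Porter~\cite{po66}. We give a direct argument, whose second step follows the idea of~\cite[Lemma~5.2]{de07}.

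\begin{lemma}\label{lem:free}
There is an injective morphism $\Lie(u,v)\to L_B$.
\end{lemma}
\begin{proof}
Let $C=B\otimes\Lambda a$ with $da=z_1$. The degree of $a$ is even and at least $2$, so $C$ is $1$-connected and of finite type.

\emph{Step 1: $\Lie(u,v)$ embeds in $L_C$.}
Setting $a=0$ and $z_i=0$ for all $i\neq2$ gives a morphism of cdgas
\[
p\colon C\to W=\Q\oplus\Q z_2\oplus\Q t .
\]
In $W$, the differential and all products of elements of positive degree vanish, so $L_W=\Lie(u,v)$ by (b). The element
\[
t'=t-a\,z_2\cdots z_r\in C
\]
satisfies $dt'=0$ and, since $r\geq2$, also $z_2t'=(t')^2=0$. Hence $z_2\mapsto z_2$, $t\mapsto t'$ defines a morphism of cdgas $s\colon W\to C$ with $p\circ s=\id$. By functoriality, $L_W$ is a retract of $L_C$.

\emph{Step 2: $L_C$ embeds in $L_B$.}
Let $m\colon\Lambda V\to B$ be a minimal model, and choose a cocycle $w$ with $m(w)$ cohomologous to $z_1$. As $B$ has no nonzero coboundary in this degree, $m(w)=z_1$. Since $z_1$ is indecomposable, so is $w$, and we may assume that $V=\Q w\oplus V'$. Put $da=w$. Applying (c) to the quasi-isomorphisms $m$ and $\Lambda(w,a)\to\Q$, we obtain quasi-isomorphisms
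\[
C\xleftarrow{\ \simeq\ }\Lambda V\otimes\Lambda a=\Lambda(w,a)\otimes\Lambda V'\xrightarrow{\ \simeq\ }\Lambda V'=\Lambda V/(w).
\]
Thus the inclusion $B\to C$ is represented by the surjection of minimal Sullivan algebras $\Lambda V\to\Lambda V/(w)$. By (a), the induced morphism $L_C\to L_B$ is injective.
\end{proof}

\end{document}
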